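\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,cite}
\usepackage[margin=3cm]{geometry}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Du}{\mathscr{D}}
\newcommand{\PA}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of the non-bifurcation of critical periods\\
from semi-hyperbolic polycycles of quadratic centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mar\'{\i}n, Saavedra and Villadelprat showed that the Dulac time $\T(s;\eps,a)$ of the saddle-node unfolding
\[
X=\frac{1}{xU_a(x,y)}\Big(x(x^\mu-\eps)\partial_x-V_a(x)y\partial_y\Big)
\]
satisfies $\partial_s\T\to-\infty$ as $(s,\eps)\to(0^+,0)$, locally uniformly in $a$. They deduced that no critical period bifurcates from the polycycle of the Loud centers with $D\in(-1,0)$ and $F=0$. Their argument rests on an earlier theory of uniform asymptotic expansions. We give self-contained proofs of both results (Theorems~\ref{A} and~\ref{B}) in which that theory is replaced by one elementary differential inequality. As a by-product, the first result holds for $\mathscr C^2$ families.
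\end{abstract}

\section{Introduction and main results}

This note is about the period function of planar vector fields. Recall that a \emph{center} is an equilibrium all of whose nearby orbits are closed and go around it. The maximal punctured neighbourhood filled by such orbits is its \emph{period annulus} $\PA$, and the \emph{period function} records the period of each of them. Once the orbits are labelled by a coordinate on a transverse section, this becomes a function of one variable, whose critical points are the \emph{critical periods}. One may ask whether it is constant \cite{CMV}, whether it is monotone \cite{Chicone1,V07}, and how many critical periods it can acquire under perturbation \cite{CJ}. These questions parallel those on limit cycles raised by Hilbert's 16th problem \cite{Roussarie}.

For quadratic systems the guiding problem is a conjecture of Chicone \cite{Chicone3}, which predicts that only reversible centers have critical periods, and never more than two. By \cite{GGV} and a rescaling, the reversible case reduces to the center at the origin of the \emph{dehomogenized Loud family}
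\begin{equation}\label{loud}
L_a:=-v(1-u)\partial_u+(u+Du^2+Fv^2)\partial_v,\qquad a:=(D,F)\in\R^2.
\end{equation}
In the Poincar\'e disc, $\PA$ lies between the center and a polycycle, called its \emph{outer boundary}. As $a$ varies, critical periods may be created or destroyed
\begin{enumerate}[$(a)$]
\item at the center,
\item at a periodic orbit inside $\PA$, or
\item at the outer boundary.
\end{enumerate}

Chicone and Jacobs \cite{CJ} settled $(a)$. Marde\v si\'c, Mar\'{\i}n and Villadelprat \cite{MMV} decided for which parameters $(c)$ occurs, except along some straight lines, and the later progress is reviewed in \cite{MV22}. One of the exceptional sets is the segment $(-1,0)\times\{0\}$. There the vertices of the polycycle are semi-hyperbolic points at infinity. When $F$ moves they are replaced by hyperbolic saddles, which lie at infinity for $F>0$ and in the finite plane for $F<0$. Mar\'{\i}n, Saavedra and Villadelprat \cite{MSV} proved that $(c)$ does not occur on this segment, as a consequence of a theorem on the passage time near an unfolded saddle-node.

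Their proof, the only one known to us, takes its two main estimates from \cite[Corollaries A and B]{MMSV}. Those results expand the Dulac map and the Dulac time to any order, with uniformly flat remainders. They come from the study of a linear equation that depends on an unbounded parameter and on an element of a Banach space of power series, by means of Newton diagrams, a finite difference recursion and Cauchy estimates. Our purpose is to show that the theorems of \cite{MSV} need no expansion at all. We change time so that the hyperbolic variable decays exactly like $e^{-t}$. Nearby solutions then separate at most like $e^{t/2}$, and both estimates reduce to the convergence of $\int_0^\infty e^{-t/2}dt$.

Three ingredients of \cite{MSV} are kept here: the subtraction of the time along $y=0$, the normalizing coordinates for $L_a$ (for which we give a short verification), and the division of the half period into three parts. The comparison of a normal rate with a tangential one is a classical idea in invariant manifold theory \cite{Fenichel}. The flatness of the Dulac map is also well known, see for instance \cite[\S2.7]{RSZ}. The weak form of it that we need comes out of the same computation.

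To state the results, fix $r>0$ and an open set $A\subset\R^\alpha$. For $\eps\approx0$ and $a\in A$ let
\begin{equation}\label{X}
X=\frac{1}{xU_a(x,y)}\Big(x(x^\mu-\eps)\partial_x-V_a(x)y\partial_y\Big),
\end{equation}
where
\begin{itemize}
\item $\mu$ is a positive integer,
\item $U_a(x,y)$ is of class $\mathscr C^2$ on $[0,r]^2\times A$ and $U_a(0,0)>0$,
\item $V_a(x)$ is of class $\mathscr C^1$ and positive on $[0,r]\times A$.
\end{itemize}
This includes the setting of \cite{MSV}, where $U_a$ and $V_a$ are analytic and $r=1$. Put $\vartheta_\eps:=\max(\eps,0)^{1/\mu}$, so that $x(x^\mu-\eps)$ vanishes at $\vartheta_\eps$ and is positive to its right. For $0<s<r-\vartheta_\eps$, the integral curve through $(s+\vartheta_\eps,r)$ is a graph $y=y(x)$ over $[s+\vartheta_\eps,r]$. The \emph{Dulac map} and the \emph{Dulac time} from $\{y=r\}$ to $\{x=r\}$ are its final height and the time that $X$ takes to traverse it:
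\[
\Du(s;\eps,a):=y(r),\qquad
\T(s;\eps,a):=\int_{s+\vartheta_\eps}^r\frac{U_a(x,y(x))}{x^\mu-\eps}\,dx .
\]

\begin{bigtheo}\label{A}
For each compact set $K\subset A$ there are $\eps_0,M>0$ such that
\begin{equation}\label{bounds}
\left|\partial_s\T(s;\eps,a)+\frac{U_a(s+\vartheta_\eps,0)}{(s+\vartheta_\eps)^\mu-\eps}\right|\leqslant M,
\qquad 0<\partial_s\Du\leqslant M,\qquad 0<\Du\leqslant Ms,
\end{equation}
whenever $a\in K$, $|\eps|\leqslant\eps_0$ and $0<s<r-\vartheta_\eps$. In particular,
\[
\lim_{(s,\eps)\to(0^+,0)}\partial_s\T(s;\eps,a)=-\infty\quad\text{uniformly for $a\in K$.}
\]
\end{bigtheo}

The second result is the application to the family \eqref{loud}.

\begin{bigtheo}\label{B}
Each $a_0\in(-1,0)\times\{0\}$ is a local regular value of the period function of \eqref{loud} at the outer boundary. More precisely, there are a neighbourhood $N$ of $a_0$ in $\R^2$ and $\sigma_0\in(0,1)$ with the following property. For all $a\in N$, the period annulus of $L_a$ consists of the orbits through the points $(1-\sigma,0)$ with $\sigma\in(0,1)$, and their period $T(\sigma;a)$ satisfies
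\[
\partial_\sigma T(\sigma;a)<0\quad\text{for all }\sigma\in(0,\sigma_0).
\]
\end{bigtheo}

Local regular values are defined in \cite[Definition 2.4]{MMV}. The requirement is that, near the outer boundary, the derivative of the period function has the same sign pattern for all $a\approx a_0$. Since the outer boundary corresponds to $\sigma=0$ and $\sigma_0$ does not depend on $a$, the first assertion of Theorem~\ref{B} follows from the second.

\section{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Write $\xi:=s+\vartheta_\eps$, so that $\partial_s=\partial_\xi$, and
\[
X=\frac{1}{g(x,y)}\big(f(x)\partial_x-y\partial_y\big),\quad\text{where }
f(x):=\frac{x(x^\mu-\eps)}{V_a(x)}\text{ and }g(x,y):=\frac{xU_a(x,y)}{V_a(x)}.
\]
We have $f'(0)=0$ when $\eps=0$. As $K$ is compact, there are $\delta\in(0,r)$ and $\eps_0\in(0,\delta^\mu)$ such that $f'\leqslant\frac12$ on $[0,\delta]$ for all $(\eps,a)\in[-\eps_0,\eps_0]\times K$. From now on $(\eps,a)$ lies in this set, and $C$ denotes various positive constants that depend neither on $(\eps,a)$ nor on the variables. On $[\delta,r]$ we have $f\geqslant1/C$ and $f'\leqslant C$. Combining the two intervals,
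\begin{equation}\label{key}
f'\leqslant\tfrac12+Cf\quad\text{on }[\vartheta_\eps,r].
\end{equation}

The solution of $\dot x=f(x)$, $\dot y=-y$ that starts at $(\xi,r)$ is $(\varphi(t,\xi),re^{-t})$, and it reaches $\{x=r\}$ at $t=\tau(\xi)$, where
\[
\int_\xi^{\varphi(t,\xi)}\frac{dx}{f(x)}=t\quad\text{and}\quad\tau(\xi)=\int_\xi^r\frac{dx}{f(x)}.
\]
Differentiating the first identity and using \eqref{key}, we get
\begin{equation}\label{sep}
0<\partial_\xi\varphi=\frac{f(\varphi)}{f(\xi)}=\exp\int_\xi^{\varphi}\frac{f'(x)}{f(x)}\,dx\leqslant Ce^{t/2}
\quad\text{for }0\leqslant t\leqslant\tau.
\end{equation}
Since $f(r)\geqslant1/C$, the case $t=\tau$ gives
\begin{equation}\label{tau}
0<-\tau'=\frac1{f(\xi)}\leqslant Ce^{\tau/2}.
\end{equation}

Now let $h(x,y):=g(x,y)-g(x,0)$. By the mean value theorem, $|h|+|\partial_xh|\leqslant Cy$ on $[0,r]^2$. The substitution $x=\varphi(t,\xi)$ shows that
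\[
\T=\int_0^{\tau}g(\varphi,re^{-t})\,dt
=\int_\xi^r\frac{U_a(x,0)}{x^\mu-\eps}\,dx+\int_0^{\tau}h(\varphi,re^{-t})\,dt.
\]
Hence, by \eqref{sep} and \eqref{tau},
\begin{align*}
\left|\partial_\xi\T+\frac{U_a(\xi,0)}{\xi^\mu-\eps}\right|
&=\left|h(r,re^{-\tau})\,\tau'+\int_0^\tau\partial_xh(\varphi,re^{-t})\,\partial_\xi\varphi\,dt\right|\\
&\leqslant Ce^{-\tau/2}+C\int_0^\infty e^{-t/2}dt\leqslant3C,
\end{align*}
which is the first bound in \eqref{bounds}. The second follows from $\Du=re^{-\tau}$ and \eqref{tau}. Since $f(\vartheta_\eps)=0$, \eqref{tau} also shows that $\tau\to+\infty$, and so $\Du\to0$, as $s\to0^+$. The third bound thus follows by integrating the second.

Finally, as $(s,\eps)\to(0^+,0)$, the denominator $\xi^\mu-\eps$ tends to $0^+$, while $U_a(\xi,0)$ tends to $U_a(0,0)\geqslant1/C$ uniformly on $K$. This gives the limit.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
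Let $a_0=(D_0,0)$ and take $a\approx a_0$, so that $D<0$ and $k:=1+D>0$. With $p:=1-u$, the vector field $L_a$ becomes
\begin{equation}\label{pv}
\dot p=pv,\qquad\dot v=Fv^2+(1-p)(k-Dp).
\end{equation}
The line $p=0$ is invariant, and the center $(1,0)$ is the only singular point in $\{p>0\}$. The symmetry $(v,t)\mapsto(-v,-t)$ shows that an orbit arc in $\{v>0\}$ joining two points of the axis $v=0$ is half of a periodic orbit. We build such arcs from three pieces.

\medskip\noindent\emph{The passage near the saddle-node.}
Set
\[
W:=v^2+bp+cp^2,\quad\text{where }b:=\frac{2(1+2D)}{1-2F}\text{ and }c:=\frac{-D}{1-F}.
\]
Then
\[
\dot W=2v\Big(k+Fv^2+\big(\tfrac b2-1-2D\big)p+(c+D)p^2\Big)=2v(k+FW).
\]
Therefore, on $\{v>0,\,W>0\}$, the functions $x:=W^{-1/2}$ and $y:=px$ satisfy
\[
\dot x=-vx(kx^2+F),\qquad\dot y=vy(1-F-kx^2).
\]
They are coordinates there (those of \cite{MSV}, up to a constant factor), with inverse
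\[
(p,v)=\Phi_a(x,y):=\frac1x\big(y,S_a(x,y)\big),\quad\text{where }S_a(x,y):=\sqrt{1-bxy-cy^2}.
\]
In these coordinates $-L_a$ is the vector field \eqref{X} with
\[
\mu=2,\qquad\eps=-\frac Fk,\qquad U_a=\frac1{kS_a},\qquad V_a=\frac{1-F}k-x^2.
\]
Fix $r>0$ and an open neighbourhood $A$ of $a_0$ so small that $1-bxy-cy^2$ and $V_a$ are positive on $[0,r]^2\times A$. Theorem~\ref{A} then applies, with $K$ a compact neighbourhood of $a_0$. The flow of $L_a$ goes from $\Phi_a(r,\Du)$ to $\Phi_a(s+\vartheta_\eps,r)$ in time $\T$, staying in $\{v>0\}$.

\medskip\noindent\emph{The two regular passages.}
We first follow $\Phi_a(r,\eta)$ backwards. For $(\eta,a)=(0,a_0)$ this point is $(0,1/r)$. It lies on the line $p=0$, where $\dot v=k>0$, so its backward orbit crosses $v=0$ transversally. By the implicit function theorem, for $(\eta,a)\approx(0,a_0)$ the backward orbit first meets the axis after a time $T_1(\eta,a)$, at a point $(\rho(\eta,a),0)$, where $T_1$ and $\rho$ are analytic. The map $\rho(\,\cdot\,,a)$ is a transition between transverse sections, and the flow preserves the sign of $p$. Hence $\rho(0,a)=0$ and $\partial_\eta\rho>0$.

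Next we follow $\Phi_a(\xi,r)$ forwards, for $\xi>0$. If $(p(t),v(t))$ is the solution starting at this point, then $(\bar p,\bar v):=\big(\xi p(\xi t),\xi v(\xi t)\big)$ solves
\[
\bar p'=\bar p\bar v,\qquad\bar v'=F\bar v^2+(\xi-\bar p)(k\xi-D\bar p),\qquad
(\bar p,\bar v)(0)=\big(r,S_a(\xi,r)\big).
\]
This initial value problem is analytic in $(\xi,a)$ at $(0,a_0)$. For those values the solution stays on the ellipse $\bar v^2-D_0\bar p^2=1$, and as long as $\bar v\geqslant0$ we have $\bar p\geqslant r$ and $\bar v'=D_0\bar p^2\leqslant D_0r^2<0$. So it crosses $\bar v=0$ transversally in finite time, and the first crossing time $\bar T(\xi,a)$ is analytic near $(0,a_0)$. Thus $\Phi_a(\xi,r)$ reaches the axis in time $T_2(\xi,a):=\xi\bar T(\xi,a)$, which is analytic near $(0,a_0)$ too.

\medskip\noindent\emph{The sign of the derivative.}
For $s>0$ small and $a\approx a_0$, both $\xi=s+\vartheta_\eps$ and $\eta=\Du(s;\eps,a)\leqslant Ms$ are small. The three pieces then form half of a periodic orbit, starting at $(\sigma(s,a),0)$ with $\sigma(s,a):=\rho(\Du(s;\eps,a),a)$. Accordingly
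\begin{equation}\label{half}
\tfrac12T\big(\sigma(s,a);a\big)=T_1\big(\Du(s;\eps,a),a\big)+\T(s;\eps,a)+T_2(s+\vartheta_\eps,a).
\end{equation}
As $(s,a)\to(0^+,a_0)$, the $s$-derivatives of the first and last summands stay bounded, because $0<\partial_s\Du\leqslant M$. Meanwhile $\eps\to0$, so $\partial_s\T\to-\infty$. Hence there are a small $s_0>0$ and a compact neighbourhood $N$ of $a_0$ such that the $s$-derivative of \eqref{half} is negative on $(0,s_0]\times N$. On this set $\sigma$ is continuous and positive, $\partial_s\sigma>0$, and $\sigma(0^+,a)=0$. It follows that $\partial_\sigma T(\sigma;a)<0$ for all $a\in N$ and $0<\sigma<\sigma_0:=\min_{a\in N}\sigma(s_0,a)$.

It remains to identify $\PA$ for $a\in N$. By \eqref{pv}, orbits cross the axis upwards on $I:=(0,1)\times\{0\}$ and downwards for $p>1$. So the periodic orbits just found surround the center. Since $\sigma(0^+,a)=0$, every point of $I$ lies inside one of them, and its orbit is bounded. That orbit enters $\{v>0\}$, where $p$ increases. If it never returned to the axis, $p$ would be a positive constant on its $\omega$-limit set, and hence $v=0$ there. The orbit would then tend to the center, which is impossible. Thus all orbits through $I$ are periodic and surround the center, so they lie in $\PA$. Conversely, an orbit in $\PA$ surrounds the center and cannot cross $p=0$, so it meets $I$.
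\end{proof}

\begin{thebibliography}{99}

\bibitem{Chicone1} C. Chicone, {\it The monotonicity of the period function for planar Hamiltonian vector fields}, J. Differential Equations \textbf{69} (1987) 310--321.

\bibitem{Chicone3} C. Chicone, review in MathSciNet, ref. 94h:58072.

\bibitem{CJ} C. Chicone and M. Jacobs, {\it Bifurcation of critical periods for plane vector fields}, Trans. Amer. Math. Soc. \textbf{312} (1989) 433--486.

\bibitem{CMV} A. Cima, F. Ma\~nosas and J. Villadelprat, {\it Isochronicity for several classes of Hamiltonian systems}, J. Differential Equations \textbf{157} (1999) 373--413.

\bibitem{Fenichel} N. Fenichel, {\it Persistence and smoothness of invariant manifolds for flows}, Indiana Univ. Math. J. \textbf{21} (1971) 193--226.

\bibitem{GGV} A. Gasull, A. Guillamon and J. Villadelprat, {\it The period function for second-order quadratic ODEs is monotone}, Qual. Theory Dyn. Syst. \textbf{4} (2004) 329--352.

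\bibitem{MMSV} P. Marde\v si\'c, D. Mar\'{\i}n, M. Saavedra and J. Villadelprat, {\it Unfoldings of saddle-nodes and their Dulac time}, J. Differential Equations \textbf{261} (2016) 6411--6436.

\bibitem{MMV} P. Marde\v si\'c, D. Mar\'{\i}n and J. Villadelprat, {\it The period function of reversible quadratic centers}, J. Differential Equations \textbf{224} (2006) 120--171.

\bibitem{MSV} D. Mar\'{\i}n, M. Saavedra and J. Villadelprat, {\it Non-bifurcation of critical periods from semi-hyperbolic polycycles of quadratic centres}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{153} (2023) 104--114; arXiv:2105.10009.

\bibitem{MV22} D. Mar\'{\i}n and J. Villadelprat, {\it The criticality of reversible quadratic centers at the outer boundary of its period annulus}, J. Differential Equations \textbf{332} (2022) 123--201.

\bibitem{Roussarie} R. Roussarie, ``Bifurcation of planar vector fields and Hilbert's sixteenth problem'', Progr. Math. \textbf{164}, Birkh\"auser, Basel, 1998.

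\bibitem{RSZ} C. Rousseau, C. Shan and H. Zhu, {\it Finite cyclicity of some graphics through a nilpotent point of saddle type inside quadratic systems}, arXiv:1502.00689.

\bibitem{V07} J. Villadelprat, {\it On the reversible quadratic centers with monotonic period function}, Proc. Amer. Math. Soc. \textbf{135} (2007) 2555--2565.

\end{thebibliography}

\end{document}
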